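\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\h}{\mathfrak h}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\uu}{\mathbf u}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Zero-sum games between a major player and many cooperating agents:\\ first-order expansion, selection of saddle points\\ and spontaneous common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\hskip4mm
We study the saddle points of a zero-sum stochastic differential game between a major player and $N$ cooperating minor agents, when both sides act on the motion of the agents. The horizon is arbitrary, the Hamiltonian is neither convex nor concave, and no smoothness of the limit value is assumed. We prove the expansion $V^N=V+\Gamma/\sqrt N+o(1/\sqrt N)$. Here $V$ is the value of a limit game in which the major player randomizes, and $\Gamma$ is the largest covariance that an optimal control of this game can have with the fluctuations of the population. Every limit of the saddle points attains this covariance. Randomization cannot be avoided. We construct smooth, uniformly concave-convex games with no common noise whose saddle point controls converge to a prescribed diffusion or Markov chain. In particular, propagation of chaos fails for these games.

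\section{Introduction}

This paper is about the large population limit of a game in which one major player faces $N$ minor agents who share a common cost. We ask what becomes of the saddle point controls, and how far the value is from its limit. The two questions turn out to have a common answer. The major player can convert the fluctuations of the population, which are of size $N^{-1/2}$, into a random control of size one. The gain from doing so is the first correction to the value, and it decides which limit is selected.

Games of this type were introduced by Buckdahn, Li and Peng \cite{BLP}. Under a strict concavity-convexity condition they showed that the saddle point controls converge to the unique saddle point of a limit game, in which the control of the major player is adapted to his own Brownian motion. In their model the drift of the minor agents is multiplied by a factor of order $N^{-3/4}$, so that in the limit the agents are uncontrolled Brownian motions.

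When the agents are controlled at order one, the limit is described by an Isaacs equation on a space of measures; see Cosso and Pham \cite{CP}. Convergence of the values for nonconvex Hamiltonians was proved by Daudin, Jackson and Seeger \cite{DJS1}, and error bounds were obtained in \cite{BEZ,DJS2}. Much more is known when there is a single controller. Rates for the values, sharp in several regimes, are due to Daudin, Delarue and Jackson \cite{DDJ} and to Munoz \cite{Mu}. Cardaliaguet and Souganidis \cite{CS} proved propagation of chaos for optimal trajectories on an open and dense set of initial conditions, on which the rate for the values is $1/N$ \cite{CJMS}. For a planner facing an entropy-penalized adversary, Delarue and Lavigne \cite{DL} solved the limit problem under convexity-concavity conditions and derived it formally from the finite game. We know of no earlier result which, for a nonconvex Hamiltonian and a nonsmooth limit value, identifies the leading error term or the limit of the saddle points.

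The game that we consider has the dynamics
\begin{equation}\label{dyn}
\begin{aligned}
dX^0_t&=b_0(t,X^0_t,u_t)\,dt+dW^0_t,\\
dX^i_t&=b(t,X^0_t,X^i_t,u_t,v^i_t)\,dt+dW^i_t,\qquad 1\le i\le N,
\end{aligned}
\end{equation}
with independent Brownian motions $W^0,\dots,W^N$. The major player chooses $u$ to maximize, and the agents choose $v=(v^1,\dots,v^N)$ to minimize,
\begin{equation}\label{cost}
J^N(u,v)=\frac1N\sum_{i=1}^NE\Big[\int_0^Tf(t,X^0_t,X^i_t,u_t,v^i_t)\,dt+\Phi(X^0_T,X^i_T)\Big].
\end{equation}
Our results are the following.

\smallskip
1) Every limit of the saddle points is optimal in a game where the major player announces a \emph{randomized} control and each agent responds to it separately (Theorem \ref{T1}).

2) The value satisfies $V^N=V+\Gamma/\sqrt N+o(1/\sqrt N)$, where $\Gamma$ is the maximum of a covariance over the optimal randomized controls. Only maximizers can be limits of saddle points (Theorem \ref{T2}).

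3) Every smooth diffusion on a torus, and every finite Markov chain, switched off near the two ends of the time interval, is the limit of the saddle point controls of a smooth, uniformly concave-convex game with no common noise (Theorem \ref{T3}). We also give a game whose limit problem is solved both by a two-state chain and by Brownian motion on a circle, and we show that the $N$-agent games select the Brownian motion.
\smallskip

So the picture of \cite{BLP} changes completely once both sides control the motion of the agents. Our model does not contain that of \cite{BLP}: the payoff is an expectation and not the solution of a general backward equation, and the agents do not enter the drift of the major player.

Several ideas come from elsewhere. The replacement of an adaptive adversary by a randomized one is the minimax argument of online learning \cite{AABR}. Optimization over martingales describes games with incomplete information \cite{CR}. There it also produces a common noise for a mean field game, through the revelation of private information \cite{BCR}. Maximal covariance with a Gaussian noise governs the error term of repeated games with incomplete information \cite{MZ,DM,G}, and it defines the stretched Brownian motion of \cite{BBHK}. Differentiating a nonconvex equation along its own feedback trajectory is the adjoint method of Evans \cite{E}. Random limits of closed-loop Nash equilibria were studied by Lacker \cite{La}. A common noise can also emerge from interactions on the scale $N^{-1/2}$ \cite{BL}, whereas here all interactions are on the scale $N^{-1}$ and the information is complete. The new ingredients are an exact identity for $V^N$ (Lemma \ref{Lid}), a coupling which realizes any admissible covariance in the finite game, and the construction of Section 5.

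Section 2 contains notation and an It\^o formula. Section 3 introduces the game with $N$ agents. In Section 4 we define the limit game and prove the convergence, the expansion and the selection principle. Section 5 contains the examples. The proofs of the more technical lemmas are in the Appendix.

\section{Preliminaries}

Filtrations satisfy the usual conditions. We write $m(\varphi)=\int\varphi\,dm$, and $d_1$ denotes the Wasserstein distance of order one. Fix an integer $s>d/2+3$, put $\kappa=d+2$, and let $\h$ be the Hilbert space of functions on $\R^d$ with norm
\[
\|\varphi\|^2=\sum_{|\alpha|\le s}\int_{\R^d}|D^\alpha\varphi(x)|^2(1+|x|)^{-2\kappa}dx .
\]
The dual norm is $\|\cdot\|_*$. We fix an orthonormal basis $(e_k)_{k\ge1}$ of $\h$ consisting of smooth functions with compact support, and write $\varphi^k$ for the coordinates of $\varphi$. The Sobolev embedding on unit balls gives
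\begin{equation}\label{sob}
\sum_k|D^\alpha e_k(x)|^2\le C(1+|x|)^{2\kappa},\qquad|\alpha|\le3 .
\end{equation}
A \emph{regular set} is a set of the form
\[
\K=\{\varphi\in C^\infty(\R^d):\ |\varphi(0)|\le C_0,\ \ \sup|D^j\varphi|\le C_j\ \text{for all }j\ge1\}.
\]
It is convex and compact in $\h$, and on it convergence in $\h$ is the same as locally uniform convergence of all derivatives.

\begin{lemma}\label{Lito}
Let $\psi$ be adapted and c\`adl\`ag and let $g$ be progressively measurable, both with values in a regular set. Suppose that
\[
\psi_t=\psi_0-\int_0^t\big(\tfrac12\Delta\psi_r+g_r\big)dr+M_t
\]
for a martingale $M$. Let $dX_t=\beta_tdt+dW_t$, where $W$ is a Brownian motion of the same filtration and $\beta$ and $X_0$ are bounded. Then, for $|\alpha|\le1$, the process
\[
D^\alpha\psi_t(X_t)-\int_0^t\big(\beta_r\cdot DD^\alpha\psi_r-D^\alpha g_r\big)(X_r)\,dr-\sum_k\int_0^tDD^\alpha e_k(X_r)\cdot d\langle M^k,W\rangle_r
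\]
is a martingale.
\end{lemma}

\begin{proof}
Apply the product rule to $\sum_{k\le K}\psi^k_tD^\alpha e_k(X_t)$ and let $K\to\infty$. The martingale $M$ is bounded in $\h$, so $\sum_k[M^k]_T$ has moments of all orders, and so does $\sup_t|X_t|$. By \eqref{sob}, the Kunita--Watanabe inequality and dominated convergence, every term converges in $L^1$. In the limit the two Laplacians cancel.
\end{proof}

\section{The game with $N$ minor agents}

The major player has a state in $\R^{d_0}$, where $d_0=0$ is allowed, and takes actions in a compact metric space $U$. Each agent has a state in $\R^d$ and takes actions in a closed subset $A$ of a Euclidean space. We put
\[
H(t,x_0,x,p,u)=\inf_{v\in A}\{b(t,x_0,x,u,v)\cdot p+f(t,x_0,x,u,v)\}.
\]

\noindent\textbf{Assumptions.}
A1) The function $b_0$ is bounded and continuous, with a bounded continuous derivative in $x_0$. The functions $b$ and $f/(1+|x|)$ are Borel, and bounded when $v$ stays bounded.

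\noindent A2) The infimum is attained at a Borel function $\hat v(t,x_0,x,p,u)$, which is bounded when $p$ stays bounded. The function $H$ is smooth in $(x_0,x,p)$. It is continuous in all variables together with these derivatives, and the derivatives of order at least one are bounded when $p$ stays bounded. Moreover, $|H(t,x_0,0,0,u)|\le C$ and $|D_xH|\le C(1+|p|)$.

\noindent A3) The function $\Phi$ is smooth. Its derivatives of order at least one, and $\Phi(\cdot,0)$, are bounded.

\medskip
The function $H$ is concave in $p$, and at $v=\hat v$ we have $b=D_pH$ and $f=H-p\cdot D_pH$. The initial state $X^0_0$ is fixed. The initial states of the agents are deterministic and lie in a bounded set independent of $N$. Constants $C$ depend only on this set and on the data. We write $\nu^N=\frac1N\sum_i\delta_{X^i}$ for the empirical measure on $C([0,T];\R^d)$, and $\nu^N_t$ for its marginals.

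\begin{remark}
The assumptions hold for $b=b_1+v$ and $f=f_1+\frac12|v|^2$, with $b_1,f_1$ smooth functions of $(t,x_0,x,u)$ that are bounded with all their derivatives. No concavity in $u$ is required. Adding $\max_{a\in U'}\nu^N_t(\ell(\cdot,a))$ to the running cost amounts to replacing $U$ by $U\times U'$. Hence convex running interactions of this form are covered, for instance $g(\nu^N_t(\varphi))$ with $g$ smooth and convex and $\varphi$ bounded with all its derivatives.
\end{remark}

The Isaacs equation of the game is
\begin{equation}\label{isaacs}
\begin{gathered}
\partial_tw^N+\tfrac12\Delta w^N+\max_{u\in U}\Big\{b_0(t,x_0,u)\cdot D_{x_0}w^N+\frac1N\sum_{i=1}^NH(t,x_0,x_i,ND_{x_i}w^N,u)\Big\}=0,\\
w^N(T,x_0,\dots,x_N)=\frac1N\sum_{i=1}^N\Phi(x_0,x_i).
\end{gathered}
\end{equation}
Let $\bar u^N$ be any Borel maximizer in \eqref{isaacs}, and put
\[
p^i_t=ND_{x_i}w^N(t,X^0_t,\dots,X^N_t),\qquad \bar v^i_t=\hat v(t,X^0_t,X^i_t,p^i_t,u_t).
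\]
The \emph{saddle trajectory} is the weak solution of \eqref{dyn} under $(\bar u^N,\bar v)$, given by Girsanov's theorem.

\begin{lemma}\label{LN}
Equation \eqref{isaacs} has a classical solution with bounded first and second space derivatives, and $|ND_{x_i}w^N|\le C$ for $1\le i\le N$. Along the saddle trajectory,
\[
p^i_t+\int_0^tD_xH(r,X^0_r,X^i_r,p^i_r,\bar u^N_r)\,dr\quad\text{is a martingale.}
\]
\end{lemma}

The proof is in Appendix 1. Let $V^N=w^N(0,X^0_0,\dots,X^N_0)$. It\^o's formula gives, for all bounded nonanticipating feedback controls $u$ and $v$,
\begin{equation}\label{saddle}
J^N(u,\bar v)\le V^N=J^N(\bar u^N,\bar v)\le J^N(\bar u^N,v).
\end{equation}
Here the agents react to the current action of the major player, as in the Stackelberg description of \cite{BLP}. We call the game \emph{uniformly concave-convex} if $U$ and $A$ are convex subsets of Euclidean spaces, $b_0$ and $b$ are affine in the controls, and $f$ is uniformly concave in $u$ and uniformly convex in $v$. In that case the Hamiltonian of the game has a unique saddle point, and \eqref{saddle} remains true when $u_t$ is replaced by $\bar u^N_t$ in the definition of $\bar v$. It is then a saddle point of feedback control against feedback control.

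\section{The limit game}

\subsection{Mixed controls and their backward equation}

\begin{definition}
A \emph{mixed control} $\uu$ consists of a filtered probability space $(\Omega,(\F_t),P)$, a $d_0$-dimensional $(\F_t)$-Brownian motion $W^0$, and a progressively measurable process $\Lambda$ with values in the probability measures on $U$.
\end{definition}

The filtration may be larger than that of $W^0$. Given $\uu$, let $X^0$ solve the first equation of \eqref{dyn} with drift $\int b_0(t,X^0_t,u)\Lambda_t(du)$, and put
\[
H_t(x,p)=\int_UH(t,X^0_t,x,p,u)\,\Lambda_t(du).
\]
We associate with $\uu$ a stochastic Hamilton--Jacobi equation in the sense of Peng \cite{P} (see \cite{BCR} for general filtrations):
\begin{equation}\label{bspde}
\psi_t=\Phi(X^0_T,\cdot)+\int_t^T\big(\tfrac12\Delta\psi_r+H_r(\cdot,D\psi_r)\big)dr-(M_T-M_t),
\end{equation}
where $M$ is a martingale with $M_0=0$.

\begin{lemma}\label{Lpsi}
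For every mixed control, \eqref{bspde} has a unique adapted c\`adl\`ag solution with values in a regular set. The processes $\psi$ and $M$ take their values in a regular set $\K$ that depends only on the data.
\end{lemma}

The proof is in Appendix 1. Enlarging the space by an independent Brownian motion does not change $\psi$. For a compactly supported probability measure $m_0$ we define
\[
J(\uu,m_0)=E[m_0(\psi_0)],\qquad V(m_0)=\sup_\uu J(\uu,m_0),
\]
and we call $\uu$ \emph{optimal} if it attains the supremum. Since $\K$ is bounded,
\begin{equation}\label{lip}
|J(\uu,m_0)-J(\uu,m_0')|\le C\|m_0-m_0'\|_* .
\end{equation}
By Lemma \ref{Lito}, $J(\uu,m_0)$ is the least expected cost of a single agent with initial law $m_0$ and an independent Brownian motion, who observes $(\F_t)$ and answers each action $u$ by a bounded action $v_t(u)$. His optimal drift is
\[
\bar b_t(x)=D_pH_t(x,D\psi_t(x)).
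\]
It is bounded and Lipschitz in $x$, with deterministic constants. Let $\mu$ be the image of $m_0\otimes(\text{Wiener measure})$ under the solution map $(x,w)\mapsto y$ of
\begin{equation}\label{flow}
y_t=x+\int_0^t\bar b_r(y_r)\,dr+w_t .
\end{equation}
This random measure is the conditional law of the optimal trajectory given $\F_T$. Its marginals $m_t$ form an adapted flow.

The fluctuations of the population are driven by the martingales
\begin{equation}\label{xiN}
\xi^{N,k}_t=\frac1{\sqrt N}\sum_{i=1}^N\int_0^tDe_k(X^i_r)\cdot dW^i_r .
\end{equation}
Their counterpart in the limit is the following.

\begin{definition}
A \emph{fluctuation field} for $(\uu,m_0)$ is a sequence $\xi=(\xi^k)$ of continuous $(\F_t)$-martingales, starting from $0$ and orthogonal to $W^0$, with $d\langle\xi^k,\xi^l\rangle_t=m_t(De_k\cdot De_l)\,dt$. We put
\[
\C(\uu,\xi)=\sum_kE[M^k_T\,\xi^k_T],\qquad
\Gamma=\sup\{\C(\uu,\xi):\ \uu\text{ optimal for }m_0,\ \xi\text{ a fluctuation field}\}.
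\]
\end{definition}

By \eqref{sob}, $\sum_kE|\xi^k_T|^2\le C$. So $\xi_t(\varphi)=\sum_k\varphi^k\xi^k_t$ is defined for $\varphi\in\h$, and $\C(\uu,\xi)=E[\xi_T(M_T)]$ does not depend on the basis. By the Cauchy--Schwarz inequality and the compactness of $\K$,
\begin{equation}\label{tail}
\sum_{k>K}|E[M^k_T\xi^k_T]|\le C\tau_K,\qquad \tau_K^2:=\sup_{\varphi\in\K}\sum_{k>K}|\varphi^k|^2\xrightarrow[K\to\infty]{}0 .
\end{equation}
The same bound holds for $\xi^N$. Only the continuous part of $M$ that is orthogonal to $W^0$ contributes to $\C$.

\subsection{Convergence of the saddle points}

The saddle trajectory, with its own filtration and $\Lambda^N_t=\delta_{\bar u^N_t}$, defines a mixed control $\uu^N$. Let $\psi^N$ be the corresponding solution of \eqref{bspde}. We regard $\Lambda$ as the measure $dt\,\Lambda_t(du)$ on $[0,T]\times U$, with the weak topology, and $\psi$ as an element of $L^2(0,T;\h)$. Continuous processes carry the uniform topology, sequences the product topology, and measures on paths the distance $d_1$.

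\begin{theorem}\label{T1}
Under A1)--A3) the following holds.

{\rm i)} For all $N\ge1$, $\ 0\le V^N-V(\nu^N_0)\le C/\sqrt N$.

{\rm ii)} Suppose that $\nu^N_0\to m_0$. Then the laws of $(W^0,X^0,\Lambda^N,\psi^N,\nu^N,\xi^N)$ are tight. Each limit is the law of $(W^0,X^0,\Lambda,\psi,\mu,\xi)$ for a mixed control that is optimal for $m_0$ and a fluctuation field $\xi$. In particular, optimal mixed controls exist.
\end{theorem}

We prepare the proof by four lemmas. A \emph{realization} of a mixed control $\uu$ consists of an $Nd$-dimensional $(\F_t)$-Brownian motion $(W^1,\dots,W^N)$, independent of $W^0$, and a solution of
\begin{equation}\label{real}
dX^i_t=D_pH_t(X^i_t,p^i_t)\,dt+dW^i_t,\qquad p^i_t=ND_{x_i}w^N(t,X^0_t,\dots,X^N_t),
\end{equation}
with the given initial states. The $W^i$ may be correlated with $\Lambda$. The saddle trajectory is a realization of $\uu^N$. For any realization we put $\pi^i_t=D\psi_t(X^i_t)$ and
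\begin{align*}
\C_N&=\sum_kE[M^k_T\,\xi^{N,k}_T],\\
G_N&=\frac1N\sum_{i=1}^NE\int_0^T\big[H_t(X^i_t,p^i_t)+D_pH_t(X^i_t,p^i_t)\cdot(\pi^i_t-p^i_t)-H_t(X^i_t,\pi^i_t)\big]dt .
\end{align*}

\begin{lemma}\label{Lid}
For every realization of every mixed control,
\begin{equation}\label{key}
V^N\ge J(\uu,\nu^N_0)+\frac{\C_N}{\sqrt N}+G_N,
\end{equation}
with equality for the saddle trajectory. Moreover, $|\C_N|\le C$ and
\begin{equation}\label{gap}
\frac1{CN}\sum_iE\int_0^T|D_pH_t(X^i_t,p^i_t)-\bar b_t(X^i_t)|^2dt\le G_N\le\frac CN\sum_iE\int_0^T|p^i_t-\pi^i_t|^2dt .
\end{equation}
\end{lemma}

\begin{proof}
It\^o's formula for $w^N$ and equation \eqref{isaacs} give
\[
V^N\ge\frac1N\sum_iE\Big[\int_0^T\big(H_t(X^i_t,p^i_t)-p^i_t\cdot D_pH_t(X^i_t,p^i_t)\big)dt+\Phi(X^0_T,X^i_T)\Big],
\]
with equality if $\Lambda=\Lambda^N$. On the other hand, Lemma \ref{Lito} with $\alpha=0$ gives
\begin{align*}
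E[\Phi(X^0_T,X^i_T)]=E[\psi_0(X^i_0)]&+E\int_0^T\big(D_pH_t(X^i_t,p^i_t)\cdot\pi^i_t-H_t(X^i_t,\pi^i_t)\big)dt\\
&+\sum_kE\int_0^TDe_k(X^i_t)\cdot d\langle M^k,W^i\rangle_t .
\end{align*}
The average over $i$ of the last term is $N^{-1/2}\sum_kE\langle M^k,\xi^{N,k}\rangle_T=N^{-1/2}\C_N$. This proves \eqref{key}. The bound on $\C_N$ is \eqref{tail} with $K=0$.

Since $p^i$ and $\pi^i$ are bounded, the upper bound in \eqref{gap} is Taylor's formula. For the lower bound write $h=H_t(X^i_t,\cdot)$, $z=Dh(\pi)-Dh(p)$ and $q=\pi+\delta z$, with $0<\delta\le1$. By concavity and Taylor's formula,
\[
h(p)+Dh(p)\cdot(q-p)\ge h(q)\ge h(\pi)+\delta\,Dh(\pi)\cdot z-C\delta^2|z|^2 .
\]
Hence the integrand in $G_N$ is at least $(\delta-C\delta^2)|z|^2$, and we choose $\delta$ small.
\end{proof}

The next lemma says that at the saddle point the agents nearly use the decentralized best response to the realized control of the major player.

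\begin{lemma}\label{Lgap}
Along the saddle trajectory, for all $t$, almost surely,
\[
\frac1N\sum_i|p^i_t-D\psi^N_t(X^i_t)|^2\le\frac CN\max_i(1+|X^i_t|)^{2\kappa}.
\]
Consequently $G_N\le C(\log(N+1))^\kappa/N$.
\end{lemma}

\begin{proof}
Write $d\langle M^k,W^i\rangle_t=q^{i,k}_tdt$ and $|q^i|^2=\sum_k|q^{i,k}|^2$. The Brownian motions are orthogonal, so
\begin{equation}\label{bessel}
\sum_iE\Big[\int_t^T|q^i_r|^2dr\,\Big|\,\F_t\Big]\le E\big[\|M_T-M_t\|^2\,|\,\F_t\big]\le C .
\end{equation}
By Lemma \ref{Lito} with $|\alpha|=1$, the drift of $\pi^i$ is
\[
-D_xH_t(X^i_t,\pi^i_t)+D^2\psi^N_t(X^i_t)\big(D_pH_t(X^i_t,p^i_t)-D_pH_t(X^i_t,\pi^i_t)\big)+\sum_kD^2e_k(X^i_t)q^{i,k}_t .
\]
By Lemma \ref{LN}, the drift of $p^i$ is $-D_xH_t(X^i_t,p^i_t)$. Also $p^i_T=\pi^i_T$. Using \eqref{sob} we get
\[
|p^i_t-\pi^i_t|\le CE\Big[\int_t^T\big(|p^i_r-\pi^i_r|+(1+|X^i_r|)^\kappa|q^i_r|\big)dr\,\Big|\,\F_t\Big].
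\]
Gronwall's lemma removes the first term. The drift of $X^i$ is bounded, so the conditional Cauchy--Schwarz inequality gives
\[
|p^i_t-\pi^i_t|^2\le C(1+|X^i_t|)^{2\kappa}E\Big[\int_t^T|q^i_r|^2dr\,\Big|\,\F_t\Big].
\]
We sum over $i$ and use \eqref{bessel}. The last assertion follows from \eqref{gap} and the Gaussian tails of the $X^i_t$.
\end{proof}

\begin{lemma}\label{Ltan}
Suppose that $\nu^N_0\to m_0$. For each $N$, take a realization of some mixed control, and let $\mu^N$ be the measure defined by \eqref{flow} for this control and $m_0$. If $G_N\to0$, then $E[d_1(\nu^N,\mu^N)]\to0$.
\end{lemma}

\begin{proof}
We use the pathwise argument of Tanaka \cite{T}, which needs no independence between the control and the $W^i$. Let $\bar X^i$ solve \eqref{flow} with $(x,w)=(X^i_0,W^i)$. Gronwall's lemma and \eqref{gap} give $\frac1N\sum_iE\sup_t|X^i_t-\bar X^i_t|\le C\sqrt{G_N}$. The solution map of \eqref{flow} is Lipschitz with a deterministic constant. So the distance from $\frac1N\sum_i\delta_{\bar X^i}$ to $\mu^N$ is at most $C$ times the distance from $\frac1N\sum_i\delta_{(X^i_0,W^i)}$ to $m_0\otimes(\text{Wiener measure})$. The latter tends to zero in $L^1$ by the law of large numbers.
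\end{proof}

\begin{lemma}\label{Lcomp}
Fix $m_0$ and let $(\uu^n)$ be any sequence of mixed controls.

{\rm i)} The laws of $(W^{0,n},X^{0,n},\Lambda^n,\psi^n,\mu^n)$ are tight. Each limit is the corresponding law for a mixed control $\uu$, and $J(\uu^n,m_0)\to J(\uu,m_0)$ along the subsequence.

{\rm ii)} Suppose that $\uu^n$ carries continuous martingales $\xi^{n,k}$, starting from $0$ and orthogonal to $W^{0,n}$, such that $d\langle\xi^{n,k}\rangle_t\le C_kdt$ and, for all $k,l,t$,
\[
\langle\xi^{n,k},\xi^{n,l}\rangle_t-\int_0^tm^n_r(De_k\cdot De_l)\,dr\to0\quad\text{in }L^1 .
\]
Then {\rm i)} holds jointly with $\xi^n$, the limit $\xi$ is a fluctuation field, and $E[M^{n,k}_T\xi^{n,k}_T]\to E[M^k_T\xi^k_T]$ for each $k$.
\end{lemma}

The proof is in Appendix 2.

\begin{proof}[Proof of Theorem \ref{T1}]
Take any $\uu$ and add Brownian motions $W^i$ independent of it. Equation \eqref{real} has Lipschitz coefficients, so we obtain a realization, for which $\C_N=0$ and $G_N\ge0$. By \eqref{key}, $V^N\ge J(\uu,\nu^N_0)$, and therefore $V^N\ge V(\nu^N_0)$. For the saddle trajectory, Lemmas \ref{Lid} and \ref{Lgap} give
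\begin{equation}\label{exact}
V^N=J(\uu^N,\nu^N_0)+\frac{\C_N}{\sqrt N}+o\Big(\frac1{\sqrt N}\Big),
\end{equation}
with a uniform remainder. This proves i). Together with \eqref{lip}, it also shows that $J(\uu^N,m_0)\to V(m_0)$.

By Lemmas \ref{Lgap} and \ref{Ltan}, $E[d_1(\nu^N,\mu^N)]\to0$. Since $d\langle\xi^{N,k},\xi^{N,l}\rangle_t=\nu^N_t(De_k\cdot De_l)dt$, Lemma \ref{Lcomp} applies to $(\uu^N,\xi^N)$ and gives ii).
\end{proof}

\subsection{The first-order term and the selection principle}

We can now state the main result.

\begin{theorem}\label{T2}
Assume A1)--A3) and $\sqrt N\,\|\nu^N_0-m_0\|_*\to0$. Then
\[
V^N=V(m_0)+\frac\Gamma{\sqrt N}+o\Big(\frac1{\sqrt N}\Big).
\]
Every limit $(\uu,\xi)$ in Theorem \ref{T1} satisfies $\C(\uu,\xi)=\Gamma$. In particular, if the law of $(\Lambda,\mu)$ is the same for all pairs attaining $\Gamma$, then the whole sequence $(\Lambda^N,\nu^N)$ converges to this law.
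\end{theorem}

The condition on the initial states holds if all agents start from the same point. For a general $m_0$ it holds for suitable states obtained by stratified sampling.

\begin{proof}
\underline{Step 1. Upper bound.} By \eqref{exact} and \eqref{lip}, along the saddle trajectories,
\[
\sqrt N\big(V^N-V(m_0)\big)\le\C_N+o(1).
\]
Along a subsequence with limit $(\uu,\xi)$, Lemma \ref{Lcomp} and \eqref{tail} give $\C_N\to\C(\uu,\xi)\le\Gamma$. All the assertions therefore follow once we prove that
\begin{equation}\label{lower}
\liminf_{N\to\infty}\sqrt N\big(V^N-V(m_0)\big)\ge\C(\uu,\xi)
\end{equation}
for every optimal $\uu$ and every fluctuation field $\xi$. We fix such a pair and construct a realization of $\uu$ in which $\xi^N$ is close to $\xi$.

\smallskip
\underline{Step 2. The coupling.} Fix $K\ge1$ and $\delta>0$. Let $\eta=(\xi^1,\dots,\xi^K)$ and $Q_t=(m_t(De_k\cdot De_l))_{k,l\le K}$, so that $d\langle\eta\rangle_t=Q_tdt$. For $x\in\R^{Nd}$ let $\Sigma(x)$ be the $K\times Nd$ matrix with blocks $N^{-1/2}De_k(x_i)^{\top}$, and put
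\[
Q^N(x)=\Sigma\Sigma^\top,\qquad S_t(x)=Q_t+Q^N(x)+\delta I,\qquad L_t(x)=2\Sigma^\top S_t^{-1}.
\]
We claim that $LQL^\top\le\vartheta^2I$ for a constant $\vartheta<1$. Put $R=S^{-1/2}QS^{-1/2}$ and $R'=S^{-1/2}Q^NS^{-1/2}$. Since $S$ is bounded, $R+R'=I-\delta S^{-1}\le\vartheta I$ for some $\vartheta<1$. The nonzero eigenvalues of $LQL^\top$ are those of $4R^{1/2}R'R^{1/2}$, and
\[
4R^{1/2}R'R^{1/2}\le4R(\vartheta I-R)\le\vartheta^2I .
\]
This proves the claim. In particular $(I-LQL^\top)^{1/2}$ is well defined and Lipschitz in $x$.

Add an independent $Nd$-dimensional Brownian motion $\widetilde W$, and solve \eqref{real} for $X=(X^1,\dots,X^N)$ with
\[
dW_t=L_t(X_t)\,d\eta_t+\big(I-L_tQ_tL_t^\top\big)^{1/2}(X_t)\,d\widetilde W_t .
\]
This is an equation for $X$ with bounded Lipschitz coefficients, so it has a solution. The martingale $W$ has bracket $tI$ and is orthogonal to $W^0$. By L\'evy's theorem we have obtained a realization of $\uu$.

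\smallskip
\underline{Step 3. Lower bound.} Since $\uu$ is optimal, \eqref{key} and \eqref{lip} give
\begin{equation}\label{low2}
\sqrt N\big(V^N-V(m_0)\big)\ge\C_N+\sqrt N\,G_N-o(1).
\end{equation}
The left-hand side is bounded by Theorem \ref{T1}, and $|\C_N|\le C$. Hence $G_N\to0$. By Lemma \ref{Ltan}, $Q^N(X_t)\to Q_t$ in probability for every $t$.

The vector $\eta^N=(\xi^{N,1},\dots,\xi^{N,K})$ equals $\int\Sigma(X)dW$. Therefore $d\langle\eta^N,\eta\rangle=2Q^NS^{-1}Q\,dt$, and
\begin{align*}
E|\eta^N_T-\eta_T|^2&=E\int_0^T\tr\big(Q^N+Q-4Q^NS^{-1}Q\big)dt\\
&\longrightarrow E\int_0^T\tr\big(2\delta Q(2Q+\delta I)^{-1}\big)dt\le KT\delta .
\end{align*}
With \eqref{tail} this gives $\liminf\C_N\ge\C(\uu,\xi)-C\sqrt{K\delta}-C\tau_K$. We insert this in \eqref{low2}, use $G_N\ge0$, and let first $\delta\to0$ and then $K\to\infty$. This proves \eqref{lower}.
\end{proof}

\section{Common noise created by the game}

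In this section $d_0=0$, so the data contain no common noise, and all agents start from the origin. Fix $0<t_0<t_1<T$, a compact set $\mathcal E\subset\R^n$, a point $y_0\in\mathcal E$, and a smooth function $\gamma:[0,T]\times\R^n\to\R^n$ that vanishes for $t\notin[t_0,t_1]$.

An \emph{$(\mathcal E,\gamma)$-process} is an adapted c\`adl\`ag process $Y$ with values in $\mathcal E$, equal to $y_0$ on $[0,t_0)$ and constant on $[t_1,T]$, such that
\[
M^Y_t=Y_t-y_0+\int_0^t\gamma(r,Y_r)\,dr\quad\text{is a martingale.}
\]
We also fix a smooth function $\rho$ on $[0,T]$ with $\rho=1$ on $[0,t_1]$, $\rho'<0$ on $(t_1,T]$, and $\rho(t)=T-t$ near $T$. For $\varepsilon>0$ we put $\lambda=1-\varepsilon\rho''/\rho$, which is smooth on $[0,T]$. We write $\mathcal N(y,t)$ for the Gaussian law with mean $y$ and covariance $tI$.

\begin{proposition}\label{Pex}
Suppose that an $(\mathcal E,\gamma)$-process exists. For small $\varepsilon$ there is a smooth, uniformly concave-convex game satisfying A1)--A3), with $d=n$, $u=(a,c)\in\R^{2n}$, $b=a+v$ and $\Phi=0$, which has the following properties.

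{\rm i)} $V(\delta_0)=0$. A mixed control is optimal if and only if, for some $(\mathcal E,\gamma)$-process $Y$ in its filtration, $\Lambda_t$ is for a.e.\ $t$ the Dirac mass at
\begin{equation}\label{opt}
a_t=\lambda(t)\rho(t)Y_t,\qquad c_t=\gamma(t,Y_t)-\rho'(t)Y_t .
\end{equation}
In this case $a=Y$ on $[0,t_1]$ and $m_T=\mathcal N(\varepsilon Y_T,T)$.

{\rm ii)} Suppose that the continuous part of $M^Y$ is $\int S_tdB_t$ for a Brownian motion $B$. Then every fluctuation field satisfies $\C(\uu,\xi)\le E\int_0^T\tr(S_t^\top S_t)^{1/2}dt$. Equality holds for some field on an extension of the space.
\end{proposition}

\begin{proof}
\underline{Step 1. The game.} Take $\varepsilon$ so small that $\frac12\le\lambda\le2$. Let $A=\R^n$, and let $U$ be a closed ball, independent of $\varepsilon$, that contains all possible values of \eqref{opt}. Fix $t_2\in(t_1,T)$. Choose smooth nonnegative functions $\chi_0,\chi_2$ on $[0,T]$ that are positive exactly on $[0,t_0)$ and $[0,t_2)$ respectively. Choose a smooth function $R_0\ge0$ on $\R^n$ with zero set $\mathcal E$. Put
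\begin{align*}
R(t,a)&=\chi_0(t)|a-y_0|^2+\chi_2(t)R_0\big(a/(\lambda(t)\rho(t))\big),\\
\ell(t,a,c)&=\frac{|a|^2}{2\lambda(t)}+\frac\varepsilon2|c-\gamma(t,a)|^2+\varepsilon R(t,a),\\
f(t,x,u,v)&=\tfrac12|v|^2+c\cdot x-\ell(t,a,c).
\end{align*}
On $U$, the second derivative of $\ell$ in a direction $(a',c')$ is at least $(\frac12-C\varepsilon)|a'|^2+\varepsilon|c'-D_a\gamma\,a'|^2$. So $f$ is uniformly concave in $u$ for small $\varepsilon$. We have $H=-\frac12|p|^2+a\cdot p+c\cdot x-\ell$, and A1)--A3) hold.

\smallskip
\underline{Step 2. The optimal controls.} For any mixed control, the solution of \eqref{bspde} is $\psi_t(x)=P_t\cdot x+\psi_t(0)$, where
\[
P_t=E\Big[\int_t^T\bar c_r\,dr\,\Big|\,\F_t\Big],\qquad\bar c_t=\int c\,\Lambda_t(du).
\]
Moreover,
\[
J(\uu,\delta_0)=E\int_0^T\!\!\int\big(-\tfrac12|P_t|^2+a\cdot P_t-\ell(t,a,c)\big)\Lambda_t(du)\,dt .
\]
Let $M^P$ be the martingale part of $P$, and let $\theta=-\rho'/\rho$. Then $\theta=0$ on $[0,t_1]$, $\theta>0$ on $(t_1,T)$, and $\theta=1/(T-t)$ near $T$. Since $|P_t|\le C(T-t)$, It\^o's formula for $\frac12\theta|P|^2$ gives
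\[
0=E\int_0^T\big(\tfrac12\theta'|P_t|^2-\theta P_t\cdot\bar c_t\big)dt+\tfrac12E\int_{(0,T)}\theta\,d\tr[M^P]_t .
\]
We subtract $\varepsilon$ times this identity from $J$ and complete the squares, using $\theta\gamma=0$ and $\lambda=1+\varepsilon(\theta'-\theta^2)$. The result is
\begin{align*}
J(\uu,\delta_0)=&-E\int_0^T\!\!\int\Big(\frac{|a-\lambda P_t|^2}{2\lambda}+\frac\varepsilon2|c-\gamma(t,a)-\theta P_t|^2+\varepsilon R(t,a)\Big)\Lambda_t(du)\,dt\\
&-\frac\varepsilon2E\int_{(0,T)}\theta\,d\tr[M^P]_t\ \le\ 0 .
\end{align*}
If $\Lambda$ is given by \eqref{opt}, then $P=\rho Y$ and $M^P=M^Y$, and every term vanishes. Hence $V(\delta_0)=0$.

Conversely, suppose that every term vanishes, and put $Y=P/\rho$ on $[0,T)$. Then $\Lambda_t$ is the Dirac mass at $a=\lambda P_t$, $c=\gamma(t,a)+\theta P_t$, and $M^P$ is constant after $t_1$. So $dY=-\gamma(t,Y)dt+dM^P$ on $[0,t_1]$, and $Y$ is constant after $t_1$. Since $R=0$ and $Y$ is right-continuous, $Y=y_0$ on $[0,t_0)$ and $Y\in\mathcal E$ on $[0,t_2)$. Thus $Y$, extended to $T$ by continuity, is an $(\mathcal E,\gamma)$-process, and \eqref{opt} holds.

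The drift of the agents is $\bar b_t=a_t-P_t=-\varepsilon\rho''(t)Y_t$. Therefore $m_t=\mathcal N(z_t,t)$ with $z_t=-\varepsilon\rho'(t)Y_t$, and $z_T=\varepsilon Y_T$.

\smallskip
\underline{Step 3. The covariance.} For any fluctuation field we have $\xi(1)=0$, and $\beta=(\xi(x_1),\dots,\xi(x_n))$ is a standard Brownian motion, where $x_j$ denotes a coordinate function. Hence
\[
\C(\uu,\xi)=E[M^Y_T\cdot\beta_T]=E\int_0^T\tr\Big(S_t\frac{d\langle B,\beta\rangle_t}{dt}\Big)dt .
\]
The matrix $d\langle B,\beta\rangle/dt$ has operator norm at most one, which gives the upper bound.

For equality, write $S=O(S^\top S)^{1/2}$ with $O$ a partial isometry, and put $d\beta=O\,dB+(I-OO^\top)dB'$ with a new independent Brownian motion $B'$. Let $\mathcal W$ be an independent $\R^n$-valued white noise with intensity $\mathcal N(0,1)(dy)\,dr$. Then
\[
\xi_t(\varphi)=\int_0^tm_r(D\varphi)\cdot d\beta_r+\int_0^t\!\!\int\big(D\varphi(z_r+\sqrt r\,y)-m_r(D\varphi)\big)\cdot\mathcal W(dy,dr)
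\]
is a fluctuation field with $\xi(x_j)=\beta^j$, and it attains the bound.
\end{proof}

We write $\bar a^N$ for the first component of the saddle point control $\bar u^N$.

\begin{theorem}\label{T3}
{\rm i) (Universality.)} Let $Z$ be either a diffusion $dZ=g(t,Z)dt+\sigma(t,Z)dB$ on a flat torus with smooth coefficients, or a finite Markov chain with smooth time-dependent rates. Suppose that $Z_0$ is deterministic and that the generator vanishes for $t\notin[t_0,t_1]$. There are an embedding $\Theta$ of the state space into some $\R^n$, a number $\varepsilon>0$, and a smooth, uniformly concave-convex game without common noise such that
\[
(\bar a^N,\nu^N_T)\longrightarrow\big(\Theta(Z),\,\mathcal N(\varepsilon\Theta(Z_T),T)\big)\quad\text{in law},
\]
where the first component is taken in $L^2(0,t_1;\R^n)$. Moreover, $\sqrt N\,V^N$ converges to $0$ for a chain, and for a diffusion to
\[
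E\int_0^T\tr\big(\sigma^\top D\Theta^\top D\Theta\,\sigma\big)^{1/2}(t,Z_t)\,dt .
\]

{\rm ii) (Selection.)} Let $\sigma(t)\ge0$ be smooth, supported in $[t_0,t_1]$ and not identically zero. Consider the game of Proposition \ref{Pex} for the unit circle $\mathcal E\subset\R^2$, $y_0=(1,0)$ and $\gamma(t,y)=\frac12\sigma(t)^2y$. The chain that jumps between $y_0$ and $-y_0$ at rate $\sigma^2/4$ defines an optimal control, and so does $(\cos Z,\sin Z)$ with $Z_t=\int_0^t\sigma\,dB$. The finite games select the second one:
\[
\bar a^N\longrightarrow(\cos Z,\sin Z)\quad\text{in law in }L^2(0,t_1;\R^2),\qquad\sqrt N\,V^N\longrightarrow\int_0^T\sigma(t)\,dt .
\]
\end{theorem}

\begin{proof}
On the set of Dirac-valued $\Lambda$, the weak topology coincides with the $L^2$ topology of the controls. By Theorem \ref{T2} and Proposition \ref{Pex}, it is therefore enough to identify the $(\mathcal E,\gamma)$-processes of maximal covariance.

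i) Let $\mathcal L_t$ be the generator. For a chain, let $\Theta$ send the states to the vectors of the canonical basis. For the torus $(\R/2\pi\mathbb Z)^r$, let the components of $\Theta$ be $\cos(k\cdot z)$ and $\sin(k\cdot z)$, with $k\in\{-2,\dots,2\}^r$. Let $\mathcal E$ be the image of $\Theta$, let $y_0=\Theta(Z_0)$, and let $\gamma$ be a smooth extension of $-(\mathcal L_t\Theta)\circ\Theta^{-1}$ that vanishes for $t\notin[t_0,t_1]$. Then $\Theta(Z)$ is an $(\mathcal E,\gamma)$-process. We show that every such process $\Theta(Z')$ has the same law.

For a chain, $Z'$ solves the full martingale problem, and there is nothing to prove. For a diffusion we use fourth moments, as in the martingale characterization of Brownian motion in \cite{W}. The function $q_y(z)=\sum_j(1-\cos(z_j-y_j))$ is comparable to the squared distance from $z$ to $y$. Both $q_y$ and $q_y^2$ are linear combinations of the components of $\Theta$, and $|\mathcal L_tq_y|\le C$, $|\mathcal L_tq_y^2|\le Cq_y$. Conditioning on $\F_t$ and taking $y=Z'_t$, we obtain
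\[
E[q_{Z'_t}(Z'_{t+h})]\le Ch,\qquad E[q_{Z'_t}(Z'_{t+h})^2]\le Ch^2 .
\]
By Kolmogorov's criterion $Z'$ is continuous. The martingale conditions for $e^{iz_j}$ and $e^{i(z_j\pm z_l)}$ now identify the drift and the brackets of $Z'$ as $g$ and $\sigma\sigma^\top$. Hence $Z'$ has the law of $Z$.

The value of $\Gamma$ follows from Proposition \ref{Pex} ii), with $S=D\Theta\,\sigma$ for a diffusion and $S=0$ for a chain.

ii) A direct computation of the generators shows that both processes are $(\mathcal E,\gamma)$-processes. Let $Y$ be any such process. From $|Y|^2=1$ we get
\[
0=-\sigma^2dt+2Y_-\cdot dM^Y+d\tr[M^Y].
\]
Therefore $\tr\langle M^Y\rangle_t=\int_0^t\sigma^2dr$, and the continuous part $M^c$ of $M^Y$ satisfies $Y\cdot dM^c=0$. So the matrix $d\langle M^c\rangle/dt$ has rank at most one, and its trace $\alpha_t^2$ is at most $\sigma(t)^2$. After extending the space if necessary, Proposition \ref{Pex} ii) gives
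\[
\C(\uu,\xi)\le E\int_0^T\alpha_t\,dt\le\int_0^T\sigma(t)\,dt .
\]
The Brownian example attains this bound. If equality holds, then $\alpha=\sigma$, so $M^Y$ has no jumps and $Y=(\cos Z',\sin Z')$ for a continuous semimartingale $Z'$ with $Z'_0=0$. Comparing the normal and tangential parts of the drift of $Y$, we see that $Z'$ is a local martingale with bracket $\int\sigma^2dt$. It therefore has the law of $Z$.
\end{proof}

\begin{remark}
Suppose in i) that $Z_T$ is not deterministic. Then the limit of $\nu^N_T$ is random, so propagation of chaos fails. In ii), $V^N-V(\delta_0)$ is exactly of order $N^{-1/2}$, so the bound in Theorem \ref{T1} cannot be improved.
\end{remark}

\begin{remark}
The randomness of the limit controls is stable under perturbation of the data. In a game of i) with $Z$ not deterministic, change $f$ and $\Phi$ by at most $\delta$ in the uniform norm, preserving A1)--A3), and move $m_0$ by at most $\delta$ in $d_1$. Since $J$ is the least cost of a single agent, it changes by at most $C\delta$, uniformly in $\uu$. So the optimal controls of the new game are $C\delta$-optimal in the old one. By Lemma \ref{Lcomp}, their laws converge to the law of \eqref{opt} as $\delta\to0$. For small $\delta$, no limit of the saddle point controls of the new game is deterministic.
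\end{remark}

\begin{remark}
The major player's own noise cannot in general replace the extra randomization. Give him a Brownian state that does not enter the other data, and let $Z$ be a chain that jumps with positive probability. The proofs are unchanged. If an optimal control were adapted to $W^0$, then $M^Y$ would be a martingale of a Brownian filtration with a jump, which is impossible. So the class of controls used for the limit game in \cite{BLP} then contains no optimal control.
\end{remark}

\section{Appendix}

\subsection{Appendix 1}

Let $(\mathsf P_t)$ be the heat semigroup. Both proofs use the bounds $\sup|D\mathsf P_t\varphi|\le Ct^{-1/2}\sup|\varphi|$ and $\sup|D\mathsf P_t\varphi|\le\operatorname{Lip}\varphi$. In both we first replace $H(\cdot,p,\cdot)$ by $H(\cdot,\chi(p),\cdot)$. Here $\chi$ is smooth and compactly supported, $|\chi(p)|\le|p|$, and $\chi(p)=p$ for $|p|\le R$. The truncated Hamiltonian has bounded derivatives, and it satisfies $|D_xH|\le C(1+|p|)$ with a constant independent of $R$. We prove gradient bounds independent of $R$ and then choose $R$ larger than these bounds, which removes the truncation.

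\begin{proof}[Proof of Lemma \ref{LN}]
Write $z=(x_0,\dots,x_N)$ and $w=w^N$. The nonlinearity in \eqref{isaacs} is Lipschitz in the gradient, and Lipschitz in $z$ for bounded gradients. Duhamel's formula is thus a contraction for $Dw$ in a uniform norm with an exponential weight in time. The same formula shows that $Dw$ is uniformly H\"older continuous in $z$. The source term is then continuous, and H\"older continuous in $z$. Hence $w$ is a classical solution, and $D^2w$ is bounded and continuous.

Let $h(t,z,u)$ be the expression in braces in \eqref{isaacs}, and let $\bar h=\max_uh$. The function $h$ is $C^1$ in $z$ with bounded gradient, so $\bar h$ is Lipschitz in $z$. The function $h(t,\cdot,\bar u^N(t,z))$ touches $\bar h(t,\cdot)$ from below at $z$. So the two have the same gradient wherever $\bar h$ is differentiable. It follows that $p=ND_{x_i}w$ is a distributional solution of
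\[
\partial_tp+\tfrac12\Delta p+\bar\beta\cdot Dp+D_xH(t,x_0,x_i,p,\bar u^N)=0,
\]
where $\bar\beta$ is the bounded drift of the saddle trajectory. The last two terms are bounded, so $p\in W^{1,2}_{q,\mathrm{loc}}$ for all finite $q$. The It\^o--Krylov formula \cite[Ch.~2, \S10]{K} gives the martingale property.

Starting the trajectory from an arbitrary $(t,z)$, we see that $n(t)=\sup_z|p(t,z)|$ satisfies
\begin{equation}\label{gron}
n(t)\le\sup|D_x\Phi|+C\int_t^T(1+n(r))\,dr .
\end{equation}
Hence $n\le C$, independently of $N$ and $R$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lpsi}]
Starting from $0$, we iterate the map
\[
\psi\longmapsto E\Big[\mathsf P_{T-t}\Phi(X^0_T,\cdot)+\int_t^T\mathsf P_{r-t}H_r(\cdot,D\psi_r)\,dr\,\Big|\,\F_t\Big].
\]
Let $n_j(t)$ be the essential supremum of $\sup_x|D^j\psi_t|$. The function $H_r(\cdot,0)$ is Lipschitz and $H_r(x,p)-H_r(x,0)$ is bounded. So $n_1$ and $\psi_t(0)$ stay bounded along the iteration. The map is a contraction for $D\psi$ in a weighted uniform norm, as above.

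For $j\ge1$, the $j$-th derivative of $H_r(\cdot,D\psi_r)$ is bounded by $Cn_{j+1}(r)$ plus a polynomial in $n_2(r),\dots,n_j(r)$. Once $n_2,\dots,n_j$ are known to be bounded, the next iterate satisfies
\[
n_{j+1}^{\rm new}(t)\le C+C\int_t^T(r-t)^{-1/2}n_{j+1}(r)\,dr .
\]
With an exponential weight this gives a bound on $n_{j+1}$ that is uniform along the iteration. So the iterates converge to a fixed point with values in a regular set. By Fubini's theorem and $\partial_t\mathsf P_t=\frac12\Delta\mathsf P_t$, it satisfies
\begin{equation}\label{Xi}
\psi_t=E[\Xi_t\,|\,\F_t],\qquad\Xi_t:=\Phi(X^0_T,\cdot)+\int_t^T\big(\tfrac12\Delta\psi_r+H_r(\cdot,D\psi_r)\big)dr .
\end{equation}
Its c\`adl\`ag version solves \eqref{bspde}.

Add an independent Brownian motion, and let $X$ be the diffusion with drift $\bar b$ started from $(t,x)$. By Lemma \ref{Lito}, $D\psi_r(X_r)+\int_t^rD_xH_{r'}(X_{r'},D\psi_{r'}(X_{r'}))dr'$ is a martingale. So $n_1$ satisfies \eqref{gron}, and we can fix $R$. All the preceding bounds then depend only on the data. After increasing the constants, the regular set also contains the values of $M$.

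For uniqueness, let $\psi$ and $\psi'$ be two solutions. Apply Lemma \ref{Lito} to $\psi-\psi'$ along the diffusion started from $(t,x)$, with an independent Brownian motion and drift $\int_0^1D_pH_r(\cdot,\tau D\psi_r+(1-\tau)D\psi'_r)d\tau$. We obtain a martingale with terminal value $0$, so $\psi_t(x)=\psi'_t(x)$.
\end{proof}

\subsection{Appendix 2}

\begin{proof}[Proof of Lemma \ref{Lcomp}]
We prove ii). For i), omit $\xi$.

\smallskip
\underline{Step 1. Tightness.} The processes $W^{0,n}$, $X^{0,n}$ and $\xi^{n,k}$ have bounded drifts and bounded bracket densities, and $\Lambda^n$ lies in a compact set. For $\psi^n$ we use convergence in measure in time, in the spirit of Meyer and Zheng \cite{MeZ}. The function $t\mapsto E\|M^n_t\|^2$ is nondecreasing and bounded, so
\[
E\int_0^{T-h}\|\psi^n_{t+h}-\psi^n_t\|^2dt\le Ch .
\]
Thus $\psi^n$ is bounded in $L^2(\Omega;W^{1/4,2}(0,T;\h))$. It takes its values in the compact set $\K$, so it is tight in $L^2(0,T;\h)$.

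\smallskip
\underline{Step 2. Continuity.} Suppose that deterministic triples $(X^{0,n},\Lambda^n,\psi^n)$, with $\psi^n$ taking values in $\K$, converge to $(X^0,\Lambda,\psi)$. Then $\psi^n\to\psi$ in measure. Since all $\Lambda^n$ have the same time marginal,
\[
\int_0^t\!\!\int F(r,X^{0,n}_r,\psi^n_r,u)\Lambda^n_r(du)\,dr\longrightarrow\int_0^t\!\!\int F(r,X^0_r,\psi_r,u)\Lambda_r(du)\,dr,
\]
uniformly in $t$, for every bounded continuous $F$ with values in a Hilbert space. In particular, the variables $\Xi_t$ in \eqref{Xi} and the integrated drift of $X^0$ are bounded continuous functions of the triple. So is $\int_0^t\bar b_r(y_r)dr$, for every continuous path $y$. By Gronwall's lemma and dominated convergence, $\mu$ is also a continuous function of the triple.

\smallskip
\underline{Step 3. The limit.} Take a limit law of $(W^{0,n},X^{0,n},\Lambda^n,\psi^n,\xi^n)$ on the canonical space. Let $\F^\circ_t$ be generated by $W^0_r$, $X^0_r$, $\xi_r$, $\Lambda|_{[0,r]\times U}$ and $\int_0^r\psi_{r'}dr'$, for $r\le t$. Let $(\F_t)$ be its usual augmentation. We choose a progressively measurable disintegration of $\Lambda$.

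We test the martingale identities for $\uu^n$ against bounded continuous $\F^\circ_t$-measurable functions $\zeta$ and pass to the limit, using Step 2 and uniform fourth moments. We find that $W^0$ is an $(\F_t)$-Brownian motion, and that the $\xi^k$ are martingales orthogonal to $W^0$ with $d\langle\xi^k,\xi^l\rangle_t=m_t(De_k\cdot De_l)dt$. The equation for $X^0$ also passes to the limit. From \eqref{Xi} we get in the same way
\[
E\Big[\zeta\int_t^{t'}(\psi_r-\Xi_r)\,dr\Big]=0,\qquad t<t' .
\]
So $\int_0^t(\psi_r-E[\Xi_r|\F_r])dr$ is a continuous martingale of finite variation, and it vanishes. Hence $\psi$ coincides almost everywhere with the c\`adl\`ag process $E[\Xi_r|\F_r]$, which solves \eqref{bspde}.

Finally, $\Xi_0=\psi_0+M_T$, and $\xi^k$ is a martingale starting from $0$. Therefore
\[
J(\uu,m_0)=E[m_0(\Xi_0)],\qquad E[M^k_T\xi^k_T]=E[\Xi^k_0\,\xi^k_T],
\]
and the same holds for $\uu^n$. Both expressions converge by Step 2 and uniform integrability.
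\end{proof}

\end{document}
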